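\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{8V}}

\begin{document}

\title[Izergin--Korepin identity for arbitrary boundary conditions]
{An Izergin--Korepin-type identity for arbitrary lattices and boundary conditions, with applications to the eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren expressed the partition function of the 8VSOS model on a square with domain wall boundary conditions as a sum of $2^n$ factored terms. We extend his identity to every lattice formed by lines in a disc and to all boundary heights, either fixed or summed against a natural family of weights. The terms are indexed by the ways of choosing, for each line, a corner of the boundary cut off by that line. As an application, we obtain an explicit formula for the eight-vertex model on any such lattice, with arbitrary boundary vectors.
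\end{abstract}

\maketitle

\section{Introduction}

The partition function of a finite lattice model is a sum over all states compatible with a boundary condition, and it can seldom be written in a much shorter way. The best known exception is the six-vertex model on an $n\times n$ square with domain wall boundary conditions, where it is given by the Izergin--Korepin determinant \cite{i,ko}.

Baxter's 8VSOS model \cite{b1} is an elliptic deformation of the six-vertex model, with an additional dynamical parameter $\la$. Rosengren \cite[Theorem 5.1]{r} wrote its domain wall partition function as a sum of $2^n$ Frobenius determinants. With the determinants evaluated, and with the roles of rows and columns interchanged, his identity reads
\begin{multline}\label{ros}
Z_n=\frac{[\la+n]}{[1]^{n^2}[\ga][\si+\la+\ga+n]}
\sum_{T\subseteq\{1,\dots,n\}}(-1)^{|T|}
\frac{[\la+\ga+n-|T|]\,[\si+\ga+|T|]}{[\la+n-|T|]}\\
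\times\prod_{i\notin T,\,j\in T}\frac{[y_i-y_j+1]}{[y_i-y_j]}
\prod_{i=1}^n\Bigg(\prod_{j\in T}[x_i-y_j]\prod_{j\notin T}[x_i-y_j+1]\Bigg).
\end{multline}
Here, $[x]$ is a theta function, $x_i$ and $y_j$ are the spectral parameters, $\si=\sum_i(x_i-y_i)$, and $\ga$ is free.

Our aim is to show that neither the square lattice nor the domain wall condition is needed for such an identity. We consider any system of $L$ lines in a disc, crossing pairwise at most once, and divide the boundary into sides by marking $r$ corners. Each side and each corner carries a free parameter, and these parameters define a weight on the boundary heights. We express the resulting partition function as a sum of explicit products of theta functions, one for each way of letting every line select a corner that it cuts off. There are thus at most $r^L$ terms, however many crossings the lattice has.

Two consequences seem to be of particular interest. First, the parameters can be specialized so as to single out any prescribed boundary heights, the corners being their local extrema. For domain wall boundary conditions, the rows then have one choice and the columns two, and we recover \eqref{ros}. Second, another specialization gives the partition function of the eight-vertex model itself, with arbitrary vectors on the boundary edges.

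The paper is organized as follows. After fixing notation in \S\ref{tfs}, we define the model in \S\ref{ms}. In \S\ref{wfs} we relate the partition function to weight functions and prove a difference equation for the latter. The main result, Theorem \ref{mt}, is obtained in \S\ref{iks} by iterating that equation. Fixed boundary heights are treated in \S\ref{sds} and the eight-vertex model in \S\ref{evs}.

Let us comment on related work. For the domain wall case, there is a formula with $n!$ terms \cite{prs,r} in terms of the weight functions of Tarasov and Varchenko \cite{tv}, a formula of Galleas \cite{g} involving determinants of size quadratic in $n$, and an eight-vertex version due to Yang and Zhang \cite{yz}. In \cite{r2}, the operator defined by a rectangular 8VSOS lattice is computed in a basis different from that of boundary heights. For the six-vertex model, the Izergin--Korepin formula has been extended to partial domain walls \cite{fw} and, in the rational case, to rectangles with four arbitrary constant boundary vectors \cite{bps}; Young diagram shapes are studied in \cite{cps}. Observables of a trigonometric SOS model with free boundary are computed in \cite{bo}. Closest in generality to our setting is Baxter's perimeter Bethe ansatz \cite{b3}, which writes the six-vertex partition function on any lattice of $L$ lines as a sum of $L!$ terms. We use his idea in Lemma \ref{pl}.

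\section{Theta functions}\label{tfs}

We fix $\tau$ and $\eta$ with $\operatorname{Im}\tau>0$ and $\eta\notin\mathbb Z+\tau\mathbb Z$. Other parameters are generic unless we say otherwise. With Jacobi's theta functions as in \cite{ww}, let
$$[x]=\theta_1(\pi\eta x|\tau).$$
This is an odd entire function with simple zeroes on $\Gamma=\eta^{-1}(\mathbb Z+\tau\mathbb Z)$. It differs from the function used in \cite{r} by an immaterial constant. We write
$$[x]_k=[x][x+1]\dotsm[x+k-1],\qquad f(x,y)=\frac{[x-y+1]}{[x-y]},$$
and abbreviate $[x,y]=[x][y]$ and $[x,y]_k=[x]_k[y]_k$.

A meromorphic function has \emph{order} $n$ and \emph{norm} $t$ if it transforms under $\Gamma$ in the same way as a quotient $\prod_{j=1}^{n+k}[x-a_j]/\prod_{j=1}^k[x-b_j]$ with $\sum a_j-\sum b_j=t$. If it is entire, we call it a theta function. The following fact is classical, see e.g.\ \cite[\S 2]{r}. We include the case $n=0$, where it is Liouville's theorem for constant multipliers.

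\begin{lemma}\label{il}
If a theta function of order $n$ and norm $t$ vanishes at $n$ points that are distinct modulo $\Gamma$, and whose sum is not congruent to $t$, then it vanishes identically.
\end{lemma}

For variables $y_1,\dots,y_n$ and $S\subseteq\{1,\dots,n\}$, let
$$H_S(w)=\frac{\prod_{i\in S,\,k\notin S}f(y_i,y_k)}{\prod_{i\in S}[y_i-w]\prod_{k\notin S}[y_k-1-w]}.$$

\begin{lemma}\label{rl}
If $j\notin S$, then $[y_j-1-w]H_S(w)$ and $[y_j-1-w]H_{S\cup\{j\}}(w+1)$ agree at $y_j=w+1$.
\end{lemma}

\begin{proof}
Both $f(y,w+1)/[y-w]$ and $f(w+1,y)/[y-w-2]$ equal $1/[y-w-1]$. Apply the first fact to $y=y_i$, $i\in S$, and the second to $y=y_k$, $k\notin S\cup\{j\}$.
\end{proof}

\section{The 8VSOS model}\label{ms}

By a \emph{lattice} we mean $L$ simple curves in a disc, called \emph{lines}, each joining two boundary points. Two lines meet at most once, in which case they cross, and no three have a common point. We number the endpoints $1,\dots,2L$ anticlockwise, and denote those of the line $l$ by $l^-<l^+$. Two lines cross precisely when their endpoints interlace, and we write
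$$k\lhd l\quad\text{if}\quad k^-<l^-<k^+<l^+.$$
The boundary arc between the endpoints $p$ and $p+1$ is the \emph{gap} $p$; the gaps $0$ and $2L$ coincide. A line \emph{encloses} a face or a gap if it separates it from the gap $0$. Thus, $l$ encloses the gap $p$ if $l^-\leq p<l^+$. Each line has a spectral parameter $v_l$, and we label the endpoints by
\begin{equation}\label{lab}z_{l^-}=v_l,\qquad z_{l^+}=v_l+1.\end{equation}

A \emph{state} gives each face an integer height, so that heights on the two sides of an edge differ by $1$ and the height at the gap $0$ is $0$. At a crossing $k\lhd l$, let $a$, $b$, $c$, $d$ be the heights of the adjacent faces enclosed by neither line, by $l$ only, by $k$ only and by both lines, respectively. The crossing has weight $W(a,b,c,d|v_k-v_l)$, where
\begin{gather*}
W(a,a\pm1,a\pm1,a\pm2|u)=\frac{[u+1]}{[1]},\qquad
W(a,a\pm1,a\pm1,a|u)=\frac{[\la+a\mp u]}{[\la+a]},\\
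W(a,a\pm1,a\mp1,a|u)=\frac{[u][\la+a\pm1]}{[1][\la+a]}.
\end{gather*}
These weights are unchanged if $\la$ and all heights change sign.

A \emph{path} of length $N$ is a sequence $h=(h_0,\dots,h_N)$ with $h_0=0$ and $h_i-h_{i-1}=\pm1$; according to the sign, the $i$th step is \emph{up} or \emph{down}. For a path of length $2L$, the partition function $Z(h)$ is the sum, over all states with height $h_p$ at the gap $p$, of the product of the weights of all crossings. It is convenient to renormalize it as
$$\hat Z(h)=Z(h)\prod_{l}\frac{h_{l^+}-h_{l^+-1}}{[\la+h_{l^+}]}.$$

For example, take $n$ rows with parameters $x_i$ and $n$ columns with parameters $y_j$, and put the gap $0$ in the north-west. The heights around a crossing are then arranged as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. If $h$ rises from $0$ to $n$, falls to $0$, rises to $n$ and falls to $0$, then $Z(h)$ is the function $Z_n$ of \cite{r}.

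On the vector space with the paths as a basis, define
\begin{align*}
R_i(u)|\dots,a,b,d,\dots\rangle&=\sum_cW(a,b,c,d|u)\,|\dots,a,c,d,\dots\rangle,\\
C_i|\dots,a,\dots\rangle&=\frac{|\dots,a,a+1,a,\dots\rangle-|\dots,a,a-1,a,\dots\rangle}{[\la+a]},
\end{align*}
where $a=h_{i-1}$. Thus, $R_i$ modifies the steps $i$ and $i+1$, whereas $C_i$ inserts two new steps in these positions. We will use the well-known Yang--Baxter, unitarity and crossing relations \cite{b1,d}
\begin{align}
\label{ybe}R_i(u)R_{i+1}(u+v)R_i(v)&=R_{i+1}(v)R_i(u+v)R_{i+1}(u),\\
\label{uni}R_i(u)R_i(-u)&=[1+u,1-u]/[1]^2,\\
\label{cro}R_{i+1}(u-1)C_i&=-R_i(-u)C_{i+1}.
\end{align}
The last one amounts to
$$\frac{c-a}{[\la+a]}\,W(c,a,d,b|u-1)=\frac{b-d}{[\la+b]}\,W(a,b,c,d|-u),$$
which can be read off from the list of weights.

By \eqref{ybe}, a line may be moved across a crossing without changing $Z(h)$, so the partition function depends only on the endpoints of the lines. This is Baxter's $Z$-invariance \cite{b2}. We collect the partition functions in the vector
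$$\Psi=(-1)^L\sum_h\hat Z(h)|h\rangle.$$
Let $k$ be the line with $k^+$ minimal, so that all endpoints before $k^+$ are of the form $l^-$. Drawing $k$ close to the boundary, we see that
\begin{equation}\label{rec}
\Psi=R_{k^-}(v_k-z_{k^-+1})\dotsm R_{k^+-2}(v_k-z_{k^+-1})\,C_{k^+-1}\Psi',
\end{equation}
where $\Psi'$ corresponds to the lattice with $k$ removed.

We now introduce boundary weights. Let $U_i=(i+h_i)/2$ and $D_i=(i-h_i)/2$ be the numbers of up and down steps among the first $i$ steps of $h$, and put
$$\om_i(h;z)=\begin{cases}[z-D_{i-1}],&\text{step $i$ is up},\\ [z-\la-U_{i-1}],&\text{step $i$ is down}.\end{cases}$$

\begin{lemma}\label{el}
Extend $\Omega_{x,y}(h)=\om_i(h;x)\,\om_{i+1}(h;y)$ to a linear form. Then,
$$\Omega_{x,y}\circ R_i(x-y)=\frac{[x-y+1]}{[1]}\,\Omega_{y,x}.$$
\end{lemma}

\begin{proof}
Shifting $x$, $y$ and $\la$, we may take $i=1$. The case of two equal steps is trivial. On the path $(0,1,0)$, the claim is
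\begin{multline*}[1,\la-x+y,x,y-\la-1]+[x-y,\la+1,x-\la,y-1]\\
=[x-y+1,\la,y,x-\la-1].\end{multline*}
All terms are theta functions of $y$ of order $2$ and norm $x+1$, and the identity is clear for $y=0$ and $y=x$, so Lemma \ref{il} applies. For the path $(0,-1,0)$, replace $(\la,x,y)$ by $(-\la,x-\la,y-\la)$.
\end{proof}

Up to conventions, Lemma \ref{el} is the relation that makes the elliptic weights of Aggarwal, Borodin and Bufetov \cite{abb} stochastic.

\section{Weight functions}\label{wfs}

A \emph{word} is a sequence of independent variables, called letters, each declared to be of type X or of type Y. To the exchange of the letters $(y,x)$ in positions $i$, $i+1$ into $(x,y)$, whatever their types, we associate the operator
$$\bar R_i(x-y)=\frac{[1]}{[x-y+1]}\,R_i(x-y).$$
By \eqref{ybe} and \eqref{uni}, every rearrangement of a word then corresponds to a well-defined operator.

Suppose that the word $z$ has $n$ letters of type Y and $m$ of type X. Start from an arrangement where the letters of type Y come first, and from the path consisting of $n$ up steps followed by $m$ down steps. Rearranging the letters into $z$ produces a vector
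$$E(z)=\sum_hE_h(z)|h\rangle.$$
It is independent of the initial arrangement, since $\bar R_i$ fixes two equal steps. The coefficients $E_h(z)$ are essentially special values of the weight functions of \cite{tv}, but we will need only the definition.

Our first lemma is a version of the perimeter Bethe ansatz \cite{b3}.

\begin{lemma}\label{pl}
Given a lattice, let $z$ be the word with a letter $x_l$ of type \textup{X} in position $l^-$ and a letter $y_l$ of type \textup{Y} in position $l^+$. As $x_l\to v_l$ and $y_l\to v_l+1$,
$$E(z)\prod_l\frac{[x_l-y_l+1]}{[1]}\longrightarrow[\la+1]_L\,\mathcal N\,\Psi,$$
where
\begin{equation}\label{nn}
\mathcal N=\prod_{k\neq l,\ l^-<k^+}f(v_k,v_l)\prod_{k\lhd l}\frac{[1]}{[v_k-v_l+1]}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{uni} and \eqref{cro},
$$\bar R_i(u)\bar R_{i+1}(u-1)C_i=\frac{[u-1]}{[u]}\,C_{i+1}.$$
In other words, if the steps inserted by $C_i$ carry the letters $(v,v+1)$, then moving a letter $w$ across this pair from right to left only produces the scalar $f(v,w)$. Moving it from left to right produces $1/f(v,w)$.

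We use induction on $L$. Let $k$ be as in \eqref{rec}, and start from an arrangement where $y_k$ and $x_k$ are adjacent. First exchange these two letters. Together with the factor $[x_k-y_k+1]/[1]$, this acts in the limit as $R_L(-1)$, and the result is $[\la+L]C_L$ applied to the initial path for $L-1$ lines.

Next, move the pair to the front of the word. This gives the factor $1/f(v_k,v_l+1)=f(v_l,v_k)$ for each $l\neq k$. Rearrange the remaining letters into their final order and apply the induction hypothesis to them. Then move each $x_l$ with $l\neq k$ and $l^-<k^+$ to the left of the pair, which gives the factor $f(v_k,v_l)$. Finally, move $x_k$ to the position $k^-$. This gives the $R$-matrices in \eqref{rec} and the factor $[1]/[v_k-v_l+1]$ for each $l$ with $k\lhd l$. We have now collected exactly the factors of \eqref{nn} that involve $k$.
\end{proof}

The following difference equation allows us to change the parameter in the boundary weights. Fix a word $z$ of length $p$, with $n_0$ letters of type Y and with $X$ as its set of letters of type X. Fix also a path $h'$ of length $p$, with $U$ up steps. For further letters $y=(y_1,\dots,y_n)$ of type Y, let
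$$F_\be(y)=\sum_hE_h(z,y)\prod_{j=1}^n\om_{p+j}(h;y_j-\be),$$
summed over the paths that begin with $h'$. By Lemma \ref{el}, $F_\be$ is symmetric in $y$.

\begin{lemma}\label{dl}
Let $\mu+\nu=\al+\be+\la+p-1$ and
$$A(k)=[\al+\la-\mu,\al+\la-\nu]_k,\qquad B(k)=[\be+\la-\mu,\be+\la-\nu]_k.$$
Then, writing $N=n_0+n$, $s=n_0+|S|$ and $y_S=(y_j)_{j\in S}$,
\begin{multline}\label{de}
\frac{A(U)}{B(U)}\,F_\be(y)=\sum_{S\subseteq\{1,\dots,n\}}[\la+s+1,\be-\al]_{N-s}\,\frac{A(s)}{B(N)}\,H_S(\al+\la+s)\\
\times\prod_{j\in S}[y_j-\be-\la-N]\prod_{j\notin S}\frac{[y_j-1-\mu,y_j-1-\nu]}{\prod_{x\in X}f(x,y_j)}\;F_\al(y_S).
\end{multline}
\end{lemma}

\begin{proof}
We use induction on $p$. When $p=0$ we have $F_\be(y)=\prod_j[y_j-\be]$, and we use induction on $n$, the case $n=0$ being trivial. As a function of $y_n$, each term on the right has order $1$ and norm $\be$. The poles at $y_n=y_i$ cancel by symmetry.

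The point $y_n=\al+\la+s+1$ is a pole of the terms indexed by $S$ and $S\cup\{n\}$, where $n\notin S$ and $|S|=s$. There, the remaining factors that differ between the two terms equal, respectively,
\begin{gather*}
[\la+s+1,\be-\al]_{n-s}\,A(s+1),\\
[\la+s+2,\be-\al]_{n-s-1}\,A(s+1)\,[\la+s+1,\al-\be+s+1-n].
\end{gather*}
These are opposite, so the poles cancel by Lemma \ref{rl}. By Lemma \ref{il}, it is then enough to verify \eqref{de} at $y_n=\be+\la+n$. Only terms with $n\notin S$ remain. In these, $f(y_i,y_n)$ changes $[y_i-\be-\la-n]$ into $[y_i-\be-\la-n+1]$, and the other factors containing $y_n$ become $B(n)/(B(n-1)[\be-\al+n-s-1])$. We obtain $[\la+n]$ times the identity for $n-1$.

Now let $p>0$. Rearranging $z$ replaces the identities \eqref{de}, for the paths $h'$ with a given $U$, by linear combinations of each other. If $n_0>0$, we may thus assume that $z$ begins with a letter of type Y. Both sides then vanish unless the first step of $h'$ is up. Deleting that step and that letter corresponds to the substitution
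\begin{equation}\label{sub}(\la,p,U,s,N)\mapsto(\la+1,p-1,U-1,s-1,N-1).\end{equation}
This preserves $\mu+\nu$ and divides both sides of \eqref{de} by $A(1)/B(1)$, so the induction hypothesis applies.

There remains the case $z=(x_1,\dots,x_p)$, with all letters of type X. Then $F_\be(y)$ is the partition function of a $p\times n$ rectangle with the normalized weights $\bar R$. The heights are $0,1,\dots,n$ along the top and $n,n-1,\dots,n-p$ down the right side. They are given by $h'$ on the left side, and are summed against the weights $\om$ along the bottom.

If the first step of $h'$ is down, the second row of heights must be $-1,0,\dots,n-1$. The first row of crossings contributes $[\la+n]/([\la]\prod_jf(x_1,y_j))$ to $F_\be(y)$, and similarly for $F_\al(y_S)$. Deleting it replaces $(\al,\be,\la,p)$ by $(\al+1,\be+1,\la-1,p-1)$, which preserves $\mu+\nu$, $A$ and $B$. Since
$$[\la+s][\la+s+1]_{n-s}=[\la+n][\la+s]_{n-s},$$
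\eqref{de} again follows from the induction hypothesis.

If the first step of $h'$ is up, the second row of heights has exactly one down step; in particular, $F_\be=0$ if $n=0$. If that step is the $k$th, the first row of crossings depends on $x_1$ through
$$\frac{[x_1-y_k-\la-k+1]\prod_{j<k}[x_1-y_j+1]\prod_{j>k}[x_1-y_j]}{\prod_j[x_1-y_j+1]}.$$
Hence, after multiplication by $\prod_{j=1}^n[x_1-y_j+1]$, both sides of \eqref{de} are theta functions of $x_1$ of order $n$ and norm $\la+\sum_jy_j$. By Lemma \ref{il} and symmetry, it suffices to take $x_1=y_n$.

Since $\bar R_i(0)$ is the identity, the first row and the last column are then frozen, with all their crossings of weight $1$, and the last step along the bottom is down. Thus, $F_\be(y)$ equals $[y_n-\be-\la-n]$ times the same function with $x_1$ and $y_n$ deleted and $\la$ replaced by $\la+1$. On the right of \eqref{de}, the terms with $n\notin S$ vanish. In the other terms, $F_\al(y_S)$ reduces in the same way, with the factor $[y_n-\al-\la-s]$. This factor and the factors $1/f(x_1,y_j)$, $j\notin S$, cancel the part of $H_S$ that contains $y_n$. What remains is the identity obtained by the substitution \eqref{sub}.
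\end{proof}

Lemma \ref{dl} plays the role that Macdonald's difference operators have for the six-vertex model. They lead to the Izergin--Korepin determinant in \cite{w}, and the idea of iterating them is familiar from Hall--Littlewood processes, see \cite{bbw}. The case $p=0$ is a summation formula of the kind studied by Kajihara and Noumi \cite{kn}.

\section{The general identity}\label{iks}

Fix integers $0=p_0<p_1<\dots<p_r<p_{r+1}=2L$. We call the gaps $p_1,\dots,p_r$ \emph{corners}. The positions $i$ with $p_g<i\leq p_{g+1}$ form the \emph{side} $g$, and we then write $g(i)=g$. Choose parameters $\al_0,\dots,\al_r$ for the sides and $\mu_1,\dots,\mu_r$ for the corners, and let
\begin{gather*}
\nu_g=\al_{g-1}+\al_g+\la+p_g-1-\mu_g,\\
A_g(k)=[\al_{g-1}+\la-\mu_g,\al_{g-1}+\la-\nu_g]_k,\\
B_g(k)=[\al_g+\la-\mu_g,\al_g+\la-\nu_g]_k.
\end{gather*}
With $z_i$ as in \eqref{lab}, we give the boundary heights $h$ the weight
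\begin{equation}\label{phi}
\Phi(h)=\prod_{i}\om_i(h;z_i-\al_{g(i)})\prod_{g=1}^r\frac{A_g(U_{p_g})}{B_g(U_{p_g})}.
\end{equation}

A \emph{selection} $t$ assigns to each line $l$ a corner $p_{t_l}$ enclosed by $l$, so that $g(l^-)<t_l\leq g(l^+)$. Given $t$, we write
$$s_g=\#\{l;\ t_l\leq g\},\qquad w_g=\al_g+\la+s_g,\qquad 0\leq g\leq r,$$
and
\begin{equation}\label{vl}
V_l(t)=\frac{[v_l-w_{g(l^-)},v_l+1-w_{g(l^+)}]}{[v_l-w_{t_l-1},v_l+1-w_{t_l}]}.
\end{equation}
Finally, let
$$P(t)=\prod_{k\lhd l}\frac{[v_k-v_l+\varepsilon_{kl}]}{[1]}\;\sideset{}{'}\prod_{t_k<t_l}f(v_k,v_l).$$
Here, $\varepsilon_{kl}=0$ if neither line encloses the corner selected by the other, and $\varepsilon_{kl}=1$ otherwise. The primed product is restricted to pairs such that both lines enclose both selected corners.

We can now state our main result.

\begin{theorem}\label{mt}
For any lattice and any choice of corners,
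\begin{multline}\label{mti}
\sum_h\Phi(h)\hat Z(h)=\sum_{t}P(t)\prod_{g=1}^r[\al_g-\al_{g-1}]_{s_g-s_{g-1}}\frac{A_g(s_{g-1})}{B_g(s_g)}\\
\times\prod_l[v_l-\mu_{t_l},v_l-\nu_{t_l}]\,V_l(t),
\end{multline}
where the sum on the right is over all selections.
\end{theorem}

Two comments are in order before the proof.

\begin{remark}
No information is lost by summing over $h$. We will see in \S\ref{sds} that each individual $Z(h)$ is an iterated residue of \eqref{mti}.
\end{remark}

\begin{remark}
The number of terms on the right is $\prod_l(g(l^+)-g(l^-))\leq r^L$. For a bounded number of corners, this is exponential in $L$, as in \eqref{ros}, whereas Bethe ansatz formulas have $L!$ terms for each fixed $h$. When $r$ is comparable to $L$, there need be no such gain. We do not claim that the number of terms is minimal.
\end{remark}

We first prove a version of Theorem \ref{mt} for an arbitrary word $z$ with $n$ letters of type Y. Corners, sides and $\Phi$ are defined as above, with $2L$ replaced by the length of the word. We use $x$ for letters of type X and $y$, $y'$ for letters of type Y, and write $g(x)$, $g(y)$ for their sides. We now let $t$ run over all functions on the letters of type Y such that $0\leq t(y)\leq g(y)$. As before, $s_g=\#\{y;\ t(y)\leq g\}$ and $w_g=\al_g+\la+s_g$. Put
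\begin{gather*}
Q_0(y)=\frac{[y-\al_0]}{[y-w_0]},\qquad Q_g(y)=\frac{[y-1-\mu_g,y-1-\nu_g]}{[y-1-w_{g-1},y-w_g]}\quad(g\geq1),\\
\Pi(t)=\prod_{t(y)<t(y')\leq g(y)}f(y,y')\prod_{g(x)<t(y)}\frac1{f(x,y)}.
\end{gather*}

\begin{proposition}\label{wp}
For any word $z$,
\begin{multline}\label{wi}
\sum_h\Phi(h)E_h(z)=\sum_t\Pi(t)\,[\la+s_0+1]_{n-s_0}\prod_{g=1}^r[\al_g-\al_{g-1}]_{s_g-s_{g-1}}\frac{A_g(s_{g-1})}{B_g(s_g)}\\
\times\prod_i[z_i-w_{g(i)}]\prod_yQ_{t(y)}(y).
\end{multline}
\end{proposition}

\begin{proof}
Both sides are invariant under rearranging the letters of the last side; on the left, this is Lemma \ref{el}. We may therefore assume that its letters of type X come last. These letters are never moved in the construction of $E(z)$. The corresponding steps are thus down, with weights $[x-\al_r-\la-n]=[x-w_r]$. The same factors appear on the right, so we may delete these letters.

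If $r=0$, only up steps remain and both sides equal $\prod_y[y-\al_0]$. If $r>0$, fix the first $p_r$ steps and apply Lemma \ref{dl} with
$$(p,\al,\be,\mu,\nu)=(p_r,\al_{r-1},\al_r,\mu_r,\nu_r).$$
Summing again over the first $p_r$ steps, the term indexed by $S$ becomes a multiple of the left-hand side of \eqref{wi} for a word with $r-1$ corners. In that word, the letters in $S$ have joined the side $r-1$ and the other letters of the side $r$ have been deleted. We apply induction on $r$, and put $t(y)=r$ for the deleted letters.

The numbers $s$ and $N$ in \eqref{de} are now $s_{r-1}$ and $s_r$. The factors $f$ in \eqref{de} are those of $\Pi(t)$ whose second argument is a deleted letter. Each deleted letter also contributes $[y-w_r]Q_r(y)$. Each letter in $S$ contributes $[y-w_r]/[y-w_{r-1}]$, which restores its factor in $\prod_i[z_i-w_{g(i)}]$. The remaining factors combine to give \eqref{wi}.
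\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Apply Proposition \ref{wp} to the word in Lemma \ref{pl}, multiply by $\prod_l[x_l-y_l+1]/[1]$ and pass to the limit. The left-hand side becomes
$$(-1)^L[\la+1]_L\,\mathcal N\sum_h\Phi(h)\hat Z(h).$$
On the right, a term survives only if $\Pi(t)$ contains $1/f(x_l,y_l)$ for every $l$. This means that $t_l=t(y_l)$ is a selection, and in particular that $s_0=0$. Including the factors that we multiplied by, $\Pi(t)$ then tends to
\begin{equation}\label{pil}
(-1)^L\prod_{t_k<t_l\leq g(k^+)}f(v_k,v_l)\prod_{k\neq l,\ l^-\leq p_{t_k}}f(v_k,v_l).
\end{equation}
The other factors tend to $[\la+1]_L$ times those in \eqref{mti}. It remains to show that \eqref{pil} equals $(-1)^L\mathcal NP(t)$.

Dividing by $\mathcal N$ cancels the second product in \eqref{pil}. It leaves $f(v_k,v_l)$ in the denominator for the pairs with
\begin{equation}\label{lo}p_{t_k}<l^-<k^+.\end{equation}
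All these pairs have $t_k<t_l$. Those for which $k$ encloses $p_{t_l}$ cancel against the first product in \eqref{pil}, and what is left of that product is the primed product in $P(t)$. The other pairs \eqref{lo} are precisely those with $k\lhd l$ and $\varepsilon_{kl}=0$. For them, the denominator changes the factor $[v_k-v_l+1]/[1]$ of $1/\mathcal N$ into $[v_k-v_l]/[1]$.
\end{proof}

\section{Fixed boundary heights}\label{sds}

Let $h$ be a path of length $2L$ with $h_{2L}=0$. As corners we take its local extrema among the gaps $1,\dots,2L-1$. An \emph{ascent} $I$ is a maximal run of up steps. It leads from one gap, its \emph{foot}, to another, its \emph{top}. Let $n_I$ be its length, and let $\la_I$ be $\la$ plus the height at its foot.

We call a selection \emph{balanced} if, for each ascent $I$, exactly $n_I$ lines select its foot or its top. Let $M_I$ be the set of these lines, let $m_I$ be the number of them that select the top, and put
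$$\si_I=\sum_{i\in I}z_i-\sum_{l\in M_I}(v_l+1).$$

\begin{corollary}\label{fc}
For any lattice and any boundary heights $h$,
$$\hat Z(h)=\sum_{t\text{ \emph{balanced}}}P(t)\prod_I
\frac{(-1)^{m_I}[\la_I+\ga_I+n_I-m_I,\ \si_I+\ga_I+m_I]}{[\la_I+1]_{n_I-1}\,[\la_I+n_I-m_I,\ \ga_I,\ \si_I+\la_I+\ga_I+n_I]},$$
where the product is over all ascents and the parameters $\ga_I$ are free.
\end{corollary}

\begin{remark}
For domain wall boundary conditions, the corners are $n$, $2n$ and $3n$. The rows enclose the first two and the columns the last two. In a balanced selection, all rows select the corner $n$, and the first ascent contributes $(-1)^n/[\la]_n$. Moreover, $Z_n=(-1)^n[\la,\la+1]_n\hat Z(h)$. If $T$ is the set of columns that select $3n$, Corollary \ref{fc} becomes \eqref{ros}, term by term. The form given in \cite[Remark 5.2]{r} is obtained from the substitution $(x,y)\mapsto(-y,-x)$, which corresponds to transposing the states.
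\end{remark}

The parameters $\ga_I$ enter through the following partial fraction expansion. For variables $u_1,\dots,u_n$ and $y_1,\dots,y_n$, let $\si=\sum_j(u_j-y_j)$ and
$$G_S=\prod_{j\notin S}\frac{\prod_{i\in S}f(y_i,y_j)}{\prod_{i=1}^nf(u_i,y_j)},\qquad
y_j^S=\begin{cases}y_j,&j\in S,\\ y_j-1,&j\notin S.\end{cases}$$

\begin{lemma}\label{gl}
Summing over $S\subseteq\{1,\dots,n\}$ and writing $s=|S|$,
\begin{multline*}
\sum_S\frac{(-1)^sG_S}{[\la+s]}\prod_{j=1}^n\frac{[u_j-\kappa-\la-s,\ y_j^S-\kappa]}{[u_j-\kappa,\ y_j^S-\kappa-\la-s]}\\
=\sum_S\frac{(-1)^sG_S}{[\la+s]}\,\frac{[\la+\ga+s,\ \si+\ga+n-s]}{[\ga,\ \si+\la+\ga+n]}.
\end{multline*}
\end{lemma}

\begin{proof}
Multiply by $[\si+\la+\ga+n]$. As a function of $\la$, every term then has order $0$ and norm $-\ga$. The terms indexed by $S$ on the two sides have the same residue at $\la=-s$.

The other poles are on the left. For $j\notin S$ and $w=\kappa+\la+s$, the terms indexed by $S$ and $S\cup\{j\}$ are singular at $y_j=w+1$. At this point, the factor $[y_j^S-\kappa]$ cancels $1/[\la+s]$, and likewise for $S\cup\{j\}$. Moreover, $[u_i-w]/f(u_i,y_j)=[u_i-w-1]$. By Lemma \ref{rl}, the two residues are opposite. The difference of the two sides is therefore entire, and it vanishes by Lemma \ref{il}.
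\end{proof}

\begin{proof}[Proof of Corollary \ref{fc}]
By continuity, we may assume that $\eta$ is generic. We start from \eqref{wi} for the word in Lemma \ref{pl}, and choose $\al_g=\al_0+g$. Let $K_g$ be the value of $U_{p_g}$ for the given path $h$. For a fixed corner, write $e=\al_{g-1}+\la-\mu_g$ and $e'=\al_{g-1}+\la-\nu_g$. Then $e+e'=\la-p_g$ and
$$\frac{A_g(j)}{B_g(k)}=\frac{[e,e']}{[e+j,e'+j]_{k-j+1}},\qquad j\leq k.$$
For each corner, we multiply \eqref{wi} by $[e+K_g,e'+K_g]/[e,e']$ and let $e\to-K_g$. On the left, only paths that agree with $h$ at all corners survive. As $h$ is monotone between corners, it is the only such path.

On the right, only terms with $s_{g-1}\leq K_g\leq s_g$ for all $g$ survive. On a descending side $g$ we have $K_g=K_{g+1}$, and hence $s_g=K_g$. This also holds for the first and last sides, with $K_0=0$ and $K_{r+1}=L$. Consequently, if the side $g$ is an ascent $I$, the set
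$$M=\{y;\ t(y)\in\{g,g+1\}\}$$
has $n_I$ elements. Let $S=\{y;\ t(y)=g\}$ and $s=|S|$.

With $d=s_g-s_{g-1}$, the factor of \eqref{wi} belonging to the corner $p_g$ tends to $1/[\la+h_{p_g}+1]_d$ at a minimum and to $(-1)^d/[\la+h_{p_g}-d]_d$ at a maximum. Moreover, $[\la+s_0+1]_{L-s_0}=[\la+1]_L/[\la+1]_{s_0}$. Together, these give $[\la+1]_L$ times a factor
\begin{equation}\label{af}\frac{(-1)^{n_I-s}}{[\la_I+1]_{n_I-1}[\la_I+s]}\end{equation}
for each ascent.

Along the side $g$, the weights $\om_i$ of $h$ have the form $[z_i-\kappa_g]$. Here, $\kappa_g=\al_g+p_g-K_g$ on an ascending side and $\kappa_g=\al_g+\la+K_g$ on a descending side. In the limit, $\{\mu_g,\nu_g\}=\{\kappa_{g-1},\kappa_g-1\}$. Writing $\rho_g(z)=[z-w_g]/[z-\kappa_g]$, we therefore have
$$Q_0(y)=\frac1{\rho_0(y)},\qquad Q_g(y)=\frac1{\rho_{g-1}(y-1)\rho_g(y)}.$$
On descending sides $\rho_g=1$, whereas $w_g=\kappa_g+\la_I+s$ on an ascent. Dividing by the weights $\om_i$, we find that $E_h(z)/[\la+1]_L$ is the sum over $t$ of $\Pi(t)$ times a product over the ascents. The factor belonging to $I$ is \eqref{af} multiplied by
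\begin{equation}\label{rf}\frac{\prod_{i\in I}\rho_g(z_i)}{\prod_{y\in S}\rho_g(y)\prod_{y\in M\setminus S}\rho_g(y-1)}.\end{equation}

Now fix an ascent, the set $M$ and the values of $t$ outside $M$, and let $S$ vary. The factors of $\Pi(t)$ that depend on $S$ are of three kinds:
\begin{itemize}
\item $1/f(x,y')$, with $x$ on the side $g$ and $y'\in M\setminus S$;
\item $f(y,y')$, with $y\notin M$ on the side $g$ and $y'\in S$;
\item $f(y,y')$, with $y\in S$ not on the side $g$ and $y'\in M\setminus S$.
\end{itemize}
Up to a factor independent of $S$, their product is $G_S$, where the $u_i$ are the letters on the side $g$ and the $y_j$ are the elements of $M$. The restriction $t(y)\leq g(y)$ may be ignored, since $G_S=0$ if an element of $M\setminus S$ lies on the side $g$. By Lemma \ref{gl}, we may then replace \eqref{rf} by
$$\frac{[\la_I+\ga_I+s,\ \si+\ga_I+n_I-s]}{[\ga_I,\ \si+\la_I+\ga_I+n_I]},\qquad \si=\sum_{i\in I}z_i-\sum_{y\in M}y.$$
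We do this for one ascent at a time. Finally, we pass to the limit $x_l\to v_l$, $y_l\to v_l+1$ exactly as in the proof of Theorem \ref{mt}, and put $m_I=n_I-s$.
\end{proof}

By Frobenius' evaluation \cite[\S 2]{r}, $[\si+\ga+n-s]\,G_S$ equals
$$\det_{1\leq i,j\leq n}\left(\frac{[u_i-y_j^S+\ga]}{[u_i-y_j^S]}\right)$$
up to a factor independent of $S$. In this sense, the determinants of \cite{r} are replaced in general by products of determinants, one for each ascent of the boundary.

\section{The eight-vertex model}\label{evs}

Let $\vt_j(z)=\theta_j(\pi\eta z|2\tau)$. Baxter's eight-vertex weights may be written
\begin{align*}
a&=\frac{\vt_4(u)\vt_1(u+1)}{\vt_4(0)\vt_1(1)},&
b&=\frac{\vt_1(u)\vt_4(u+1)}{\vt_4(0)\vt_1(1)},\\
c&=\frac{\vt_4(u)\vt_4(u+1)}{\vt_4(0)\vt_4(1)},&
d&=\frac{\vt_1(u)\vt_1(u+1)}{\vt_4(0)\vt_4(1)}.
\end{align*}
In the basis $e_1\ot e_1$, $e_1\ot e_2$, $e_2\ot e_1$, $e_2\ot e_2$ of $\mathbb C^2\ot\mathbb C^2$, let
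$$R^{\ev}(u)=\left(\begin{matrix}a&0&0&d\\0&c&b&0\\0&b&c&0\\d&0&0&a\end{matrix}\right).$$

Given a lattice, orient each line from $l^+$ to $l^-$. At a crossing $k\lhd l$ we place $R^{\ev}(v_k-v_l)$, as a map from the incoming edges of $(l,k)$ to the outgoing edges of $(k,l)$. A boundary condition is a sequence of vectors $\phi_1,\dots,\phi_{2L}\in\mathbb C^2$. We insert $\phi_{l^+}$ at the endpoint $l^+$ and apply the linear form $\det(\,\cdot\,,\phi_{l^-})$ at $l^-$. Contracting along all edges gives the partition function $Z^{\ev}$.

We use Baxter's vectors \cite{b1} in the form $\psi(z)=\vt_3(z)e_1+\vt_2(z)e_2$, and consider the boundary condition
\begin{equation}\label{bc}\phi_i=\psi(z_i-i+1-2\be_{g(i)}),\end{equation}
with one parameter $\be_g$ for each side. Every non-zero vector is proportional to some $\psi(z)$. Hence, if all the gaps $1,\dots,2L-1$ are corners, \eqref{bc} is an \emph{arbitrary} boundary condition up to scalar factors. This includes the case of fixed boundary arrows.

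\begin{corollary}\label{ec}
For any $\be_0,\dots,\be_r$ and generic $\xi$,
\begin{multline*}
Z^{\ev}=[\be_r-\xi]_L\sum_tP(t)\prod_{g=1}^r[\be_g-\be_{g-1}]_{s_g-s_{g-1}}\frac{[\be_{g-1}-\xi]_{p_g-s_g}}{[\be_g-\xi]_{p_g-s_{g-1}}}\\
\times\prod_l[\be_{t_l-1}+\be_{t_l}+p_{t_l}-1-v_l]\,V_l(t),
\end{multline*}
where the sum is over all selections, and $V_l(t)$ is given by \eqref{vl} with $w_g=\be_g+\xi+s_g$.
\end{corollary}

\begin{proof}
We first derive Baxter's vertex-face correspondence in our normalization. We will use the standard facts that $\vt_1(x)\vt_4(x)$ is proportional to $[x]$ and that
\begin{equation}\label{pd}\det(\psi(z),\psi(z'))=\left[\frac{z+z'}2,\frac{z-z'}2\right].\end{equation}
One has
$$R^{\ev}(u)\,\psi(z)\ot\psi(z+u+1)=\frac{[u+1]}{[1]}\,\psi(z+u)\ot\psi(z+1).$$
Indeed, each component is an identity between theta functions of $z$ of order two, for the modulus $2\tau$. It is immediate at the zero $z=1/(2\eta)$ of $\vt_2$. It then also holds after translating $z$ by $\tau/\eta$, which interchanges $\vt_2$ and $\vt_3$ up to a common factor.

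Write $\chi_z=\det(\,\cdot\,,\psi(z))$. The matrix $R^{\ev}$ is symmetric and commutes with the flip and with $J\ot J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It follows that
\begin{equation}\label{cp}(\chi_{z+u+1}\ot\chi_z)\,R^{\ev}(u)=\frac{[u+1]}{[1]}\,\chi_{z+1}\ot\chi_{z+u}.\end{equation}
The forms $\chi_{z+u+1}\ot\chi_z$, $z\in\mathbb C$, span the dual of $\mathbb C^2\ot\mathbb C^2$. For if they all annihilate a tensor $\mathcal T$ then, since $\psi$ is even, both $\chi_{u+1+z}$ and $\chi_{u+1-z}$ annihilate $(\operatorname{id}\ot\chi_z)\mathcal T$. By \eqref{pd}, this vector vanishes for generic $z$, so $\mathcal T=0$.

Choose $\la$ generic, and put $\zeta=2\xi-\la$ and $\al_g=\be_g+\xi-\la$. For a path whose steps carry the letters $z_i$, define
$$\mathcal I|h\rangle=\bigotimes_i\psi\big(z_i-\zeta+(h_i-h_{i-1})(\la+h_{i-1})\big).$$
Let $\al=\be+\xi-\la$ and $\de=\be-\xi$. By \eqref{pd}, the value of $\chi_{z_i-i+1-2\be}$ on the $i$th factor is
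\begin{equation}\label{pa}\om_i(h;z_i-\al)\cdot\begin{cases}[\de+\la+U_{i-1}],&\text{step $i$ is up},\\ [\de+D_{i-1}],&\text{step $i$ is down}.\end{cases}\end{equation}
The product of the last factors for the steps $i$ and $i+1$ does not depend on $h_i$. Comparing Lemma \ref{el} with \eqref{cp} and letting $\be$ vary, we conclude that $\mathcal I$ intertwines $R_i$ with $R^{\ev}$ when two letters are exchanged. By \eqref{pd}, it also turns $C_i$, with the letters $(v,v+1)$, into the insertion of $[v-\zeta](e_1\ot e_2-e_2\ot e_1)$.

Applying $\det(\,\cdot\,,\phi)$ to the second factor of $e_1\ot e_2-e_2\ot e_1$ gives $-\phi$. By \eqref{rec} and the $Z$-invariance of the eight-vertex model \cite{b2}, the value of $\bigotimes_i\det(\,\cdot\,,\phi_i)$ on $\mathcal I\Psi$ is therefore $(-1)^LZ^{\ev}\prod_l[v_l-\zeta]$.

We compute the same value from \eqref{pa}. Take $\mu_g=\zeta$ for all $g$, so that $\nu_g=\be_{g-1}+\be_g+p_g-1$. With $\de_g=\be_g-\xi$, we have for $k\leq p_g$
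$$A_g(k)=\frac{(-1)^k[\de_{g-1}+\la]_k[\de_g]_{p_g}}{[\de_g]_{p_g-k}},\qquad
B_g(k)=\frac{(-1)^k[\de_g+\la]_k[\de_{g-1}]_{p_g}}{[\de_{g-1}]_{p_g-k}}.$$
Hence, the product of \eqref{pa} over all steps equals $\mathcal K\,\Phi(h)$, where
$$\mathcal K=[\de_r+\la,\de_r]_L\prod_{g=1}^r\frac{[\de_{g-1}]_{p_g}}{[\de_g]_{p_g}}.$$
This shows that
$$Z^{\ev}\prod_l[v_l-\zeta]=\mathcal K\sum_h\Phi(h)\hat Z(h).$$
We now insert \eqref{mti}. The factors $[v_l-\zeta]$ cancel and, since $s_0=0$ and $s_r=L$,
$$\mathcal K\prod_{g=1}^r\frac{A_g(s_{g-1})}{B_g(s_g)}=(-1)^L[\de_r]_L\prod_{g=1}^r\frac{[\de_{g-1}]_{p_g-s_g}}{[\de_g]_{p_g-s_{g-1}}}.$$
Absorbing the sign into the factors $[v_l-\nu_{t_l}]$ completes the proof.
\end{proof}

The free parameter $\xi$ can be used to shorten the sum. If the $\be_g$ are generic and $\xi=\be_0$, the factor $[\be_0-\xi]_{p_1-s_1}$ forces all lines with an endpoint on the side $0$ to select the first corner. Every other line then has at most $r-1$ choices. For instance, the hexagon formed by three mutually crossing bundles of $n$ lines, with six independent boundary parameters, requires $9^n$ terms. For a rectangle with $n$ columns and four sides one gets $2^n$ terms, as in \eqref{ros} and in the rational case considered in \cite{bps}.

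\end{document}
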